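\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\newcommand{\G}{\hat{\mathscr G}}
\newcommand{\Id}{\hat I}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\D}{\,\mathrm d}

\title{Spectral structure of electromagnetic scattering\\ on smooth dielectrics, by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of Y.~Zhou's theorems on the Green operator $\G$ of the Born equation. On divergence-free fields in a smooth dielectric, $\G(\Id+2\G)$ is compact, $\G(\Id+2\G)^2$ is Hilbert--Schmidt, and the spectrum consists of the points $0$ and $-1/2$ together with isolated eigenvalues. Reflection across the boundary shows that an electrostatic field has the same energy inside and outside the dielectric, up to an error weighted by the distance to the boundary. The mean value property makes these errors summable. No boundary integral operators, jump relations, fractional Sobolev spaces or pseudodifferential calculus are needed.
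\end{abstract}

\section{Introduction}

\subsection{The Born equation and its Green operator}

Let a homogeneous dielectric fill a non-empty bounded open set $V\subset\R^3$. Throughout, $V$ has smooth boundary: $S=\partial V$ is a compact $C^\infty$ surface, and $V$ lies locally on one side of it. Neither $V$ nor the exterior $V'=\R^3\smallsetminus(V\cup S)$ is assumed connected. Fields on $V$ are always extended by zero to $\R^3$, and derivatives are distributional.

Fix a wave number $k>0$ and put $g(\bm r)=e^{-ik|\bm r|}/(4\pi|\bm r|)$. A field $\bm E\in L^2(V;\C^3)$ radiates the field
\begin{equation}\label{eq:U}
\bm U=\nabla\times\nabla\times(g*\bm E)-\bm E=(k^2+\nabla\nabla\cdot)(g*\bm E)\quad\text{on }\R^3,
\end{equation}
and the \emph{Green operator} is defined by $\G\bm E=\bm U|_V$. Scattering of an incident wave by a dielectric of permittivity $\epsilon_r=1+\chi$ is governed by the \emph{Born equation} $(\Id-\chi\G)\bm E=\bm E_{\rm inc}$. This equation is ill-posed precisely when $1/\chi$ belongs to the spectrum of $\G$.

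Following Zhou \cite{Zhou}, we study $\G$ on $\Phi=\Phi(V;\C^3)$, the $L^2$-closure of the smooth, square-integrable, divergence-free fields on $V$. We write $\sigma_p^\Phi$, $\sigma_c^\Phi$ and $\sigma_r^\Phi$ for the point, continuous and residual parts of the spectrum $\sigma^\Phi(\G)$ of $\G\colon\Phi\to\Phi$.

\subsection{Results, earlier work and outline of the proof}

Our aim is a simple proof of the following two theorems, which are Theorems 1.1 and 1.2 of \cite{Zhou}.

\begin{theorem}[Polynomial compactness and universal resonance]\label{thm:PC}
The operator $\G\colon\Phi\to\Phi$ has the following properties.
\begin{description}
\item[Minimal polynomial] For a polynomial $f$, the operator $f(\G)$ is compact if and only if $z(1+2z)$ divides $f(z)$. In particular, $\G$ is not compact, and its minimal compact polynomial is $\G(\Id+2\G)/2$.
\item[Parts of the spectrum] We have $\sigma_r^\Phi=\varnothing$ and $\sigma_c^\Phi=\{0,-1/2\}$. The set $\sigma_p^\Phi$ is (at most) countable.
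\item[Eigenvalues] Every eigenvalue $\lambda$ has finite algebraic multiplicity and satisfies $\IM\lambda\le0$. If $V'$ is connected, then $\IM\lambda<0$.
\item[Accumulation and resonance] Eigenvalues can accumulate only at $0$ and $-1/2$. Whatever the shape of $V$, the Born operator $\Id+2\G$ for $\epsilon_r=-1$ has an unbounded inverse.
\end{description}
\end{theorem}

\begin{theorem}[Hilbert--Schmidt property and eigenvalue sum]\label{thm:HS}
The operator $\G(\Id+2\G)^2$ is Hilbert--Schmidt on $\Phi$. With eigenvalues repeated according to algebraic multiplicity,
\[
\sum_{\lambda\in\sigma^\Phi(\G)}|\lambda|^2|1+2\lambda|^4<+\infty .
\]
\end{theorem}

The difficulty in both theorems lies in one electrostatic estimate. Two lines of earlier work bear on it.
\begin{itemize}
\item The proofs known to us pass to the boundary. The normal trace in $H^{-1/2}(S)$ and the jump relation for the single layer potential reduce the static part of $\G$ to the Neumann--Poincar\'e operator; see Friedman--Pasciak \cite{FP}, Zhou \cite{Zhou} and Costabel--Darrigrand--Sakly \cite{CDS1,CDS2}. One must then show that this operator is compact on $H^{-1/2}(S)$ and that its square is Hilbert--Schmidt. For the second point, Zhou \cite{Zhou,Zhou2} uses Dirichlet and Neumann Green functions and iterated surface integrals. One can instead invoke pseudodifferential calculus, as in Miyanishi \cite{Miy}, or the kernel estimates of Fukushima--Kang--Miyanishi \cite{FKM}. These two works give finer information on the Neumann--Poincar\'e eigenvalues than we need or prove.

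\item Comparing interior with exterior energy is Poincar\'e's variational problem, put in operator form by Khavinson--Putinar--Shapiro \cite{KPS}. Ahlfors \cite{Ahl} bounded the planar version by means of quasiconformal maps, and Jones \cite{Jones} studied the related Grunsky operator in Schatten ideals. Cut-off reflections serve as test functions in the T-coercivity method of Bonnet-Ben Dhia--Chesnel--Ciarlet \cite{BCC}. Nguyen \cite{Ng} combines reflections with weights that are powers of the distance to the interface. Summing point values over an orthonormal system is the classical Bergman kernel bound \cite[Chap.~8]{ABR}, familiar from trace ideal criteria for Toeplitz operators \cite{Lue}.
\end{itemize}

We combine the ideas of the second group so as to avoid the passage to the boundary altogether. Let $d=\dist(\cdot,S)$ and let $N$ be a thin collar around $S$. For gradient fields that are divergence-free off $S$, we prove
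\[
\left|\iiint_V|\bm F|^2-\iiint_{V'}|\bm F|^2\right|\le C\|\bm F\|\,\|d\,\bm F\|_{L^2(N)},
\qquad
\sum_j|\bm F_j(\bm r)|^2\le d(\bm r)^{-3},
\]
where the $\bm F_j$ are orthonormal. The first inequality comes from one change of variables, and the second is Bessel's inequality. Together they give compactness and the Hilbert--Schmidt property in a single step. To our knowledge, this derivation is new.

In \S\ref{sec:2} we split off the static part of $\G$ and locate the eigenvalues. In \S\ref{sec:3} we prove the two inequalities and deduce the theorems. The splitting, the transpose identity and the optical identity of \S\ref{sec:2} also occur in \cite{Zhou}. They are proved here, and no result of the papers above is assumed. The background we use is textbook material: Fourier transforms, Sobolev's inequality, tubular neighbourhoods, the spectral theorem, Riesz--Schauder theory, and the real-analyticity of distributional solutions of $(\nabla^2+c)u=0$ for constant $c$. Two more standard facts are stated where they are needed, in the proof of Proposition~\ref{prop:eig}.

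\section{Static splitting and optical identity}\label{sec:2}

This section contains everything that depends on the wave number. We first show that $k$ enters only through a Hilbert--Schmidt term (\S\ref{sec:split}), and then exclude eigenvalues on and above the real axis (\S\ref{sec:eig}). We write $\langle\bm F,\bm G\rangle=\iiint_{\R^3}\bm F^*\cdot\bm G$ and $\|\bm F\|^2=\langle\bm F,\bm F\rangle$, where the asterisk is complex conjugation. The Fourier transform is $\widetilde{\bm F}(\bm q)=\iiint\bm F(\bm r)e^{i\bm q\cdot\bm r}\D^3\bm r$.

\subsection{Static part and dynamic correction}\label{sec:split}

On $L^2(\R^3;\C^3)$, let $\hat Q$ be multiplication by the indicator function of $V$, and let $\hat P$ be the Fourier multiplier $\bm q\bm q^{\mathsf T}/|\bm q|^2$. The kernel of $\hat P$ consists of the divergence-free fields. Thus $\hat P$ is the orthogonal projection onto the closure of $\nabla C_0^\infty(\R^3)$. It commutes with complex conjugation, and
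\begin{equation}\label{eq:P}
\nabla\cdot\hat P\bm F=\nabla\cdot\bm F,\qquad\nabla\times\hat P\bm F=\bm 0 .
\end{equation}
Put $\hat A=\hat Q\hat P$. This is a self-adjoint operator on $L^2(V;\C^3)$.

\begin{lemma}[Splitting of the Green operator]\label{lm:split}
\leavevmode
\begin{enumerate}
\item[\rm(a)] $\Phi$ is the space of all $\bm E\in L^2(V;\C^3)$ with $\nabla\cdot\bm E=0$ in $V$.
\item[\rm(b)] $\G=-\hat A+\hat\gamma$, where $\hat\gamma$ is Hilbert--Schmidt. All three operators map $\Phi$ into itself.
\item[\rm(c)] If $\G-\lambda\Id$ is injective on $\Phi$, then its range is dense in $\Phi$. Hence $\sigma^\Phi_r=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The divergence-free fields form a closed space containing $\Phi$. If such a field $\bm E$ is orthogonal to $\Phi$, then it is orthogonal to $\nabla\times C_0^\infty(V;\C^3)$, so it is also curl-free in $V$. It is then harmonic, hence smooth. Therefore $\bm E\in\Phi$, and $\bm E=\bm 0$.

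(b) Let $g_0(\bm r)=1/(4\pi|\bm r|)$. Since $\widetilde g_0=|\bm q|^{-2}$, we have $\nabla\nabla\cdot(g_0*\bm E)=-\hat P\bm E$. So \eqref{eq:U} becomes
\[
\bm U=-\hat P\bm E+\bm\Gamma*\bm E,\qquad \bm\Gamma=k^2g\,\mathbf 1+\nabla\nabla(g-g_0).
\]
Here $g-g_0$ is a smooth function of $|\bm r|\in[0,\infty)$. Near the origin its gradient is bounded, and its distributional Hessian is a function of size $O(|\bm r|^{-1})$. Thus $\bm U\in L^2_{\rm loc}$, and the kernel $\bm\Gamma(\bm r-\bm r')$ is square integrable over $V\times V$. It defines the Hilbert--Schmidt operator $\hat\gamma$. Invariance of $\Phi$ follows from (a), \eqref{eq:P} and $\nabla\cdot\bm U=-\nabla\cdot\bm E$.

(c) The matrix function $\bm\Gamma$ is even and symmetric, while $\hat A$ is self-adjoint and commutes with conjugation. Hence $\langle\bm F,\G\bm E\rangle=\langle\bm E^*,\G\bm F^*\rangle$. Since $\Phi$ is closed under conjugation, any $\bm F\in\Phi$ orthogonal to $(\G-\lambda\Id)\Phi$ satisfies $(\G-\lambda\Id)\bm F^*=\bm 0$.
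\end{proof}

\subsection{Location of the eigenvalues}\label{sec:eig}

\begin{proposition}[Uniqueness for the Born equation]\label{prop:eig}
If $\lambda\in\sigma_p^\Phi$, then $\IM\lambda<0$ or $\lambda=-1$. The second case does not occur when $V'$ is connected.
\end{proposition}

\begin{proof}
Suppose that $\G\bm E=\lambda\bm E$ with $\bm E\in\Phi$ and $\IM\lambda\ge0$. By \eqref{eq:U},
\begin{equation}\label{eq:Max}
\nabla\times\nabla\times\bm U=k^2(\bm U+\bm E)\ \text{ in }\R^3,\qquad \bm U=\lambda\bm E\ \text{ in }V.
\end{equation}
If $\lambda=0$, this gives $\bm E=\bm 0$ at once. So let $\lambda\ne0$.

We first show that $\bm U$ vanishes far from $V$. From $\IM g(\bm r)=-\frac{k}{16\pi^2}\iint_{|\bm n|=1}e^{-ik\bm n\cdot\bm r}\D\Omega$ we get
\[
\IM\bm\Gamma(\bm r)=(k^2\mathbf 1+\nabla\nabla)\IM g(\bm r)=-\frac{k^3}{16\pi^2}\iint_{|\bm n|=1}(\mathbf 1-\bm n\bm n^{\mathsf T})e^{-ik\bm n\cdot\bm r}\D\Omega .
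\]
The operator $\hat A$ and the operators with kernels $\RE\bm\Gamma$ and $\IM\bm\Gamma$ are self-adjoint. This yields the optical identity
\[
(\IM\lambda)\|\bm E\|^2=\IM\langle\bm E,\G\bm E\rangle=-\frac{k^3}{16\pi^2}\iint_{|\bm n|=1}\big|(\mathbf 1-\bm n\bm n^{\mathsf T})\widetilde{\bm E}(k\bm n)\big|^2\D\Omega .
\]
The left side is non-negative, so the integrand vanishes. Expanding the kernel in \eqref{eq:U} as $\rho\to\infty$, we find, uniformly in $\bm n$,
\[
\bm U(\rho\bm n)=\frac{k^2e^{-ik\rho}}{4\pi\rho}(\mathbf 1-\bm n\bm n^{\mathsf T})\widetilde{\bm E}(k\bm n)+O(\rho^{-2})=O(\rho^{-2}).
\]
Rellich's lemma \cite[Chap.~2]{CK} states that a solution of $(\nabla^2+k^2)u=0$ outside a ball, with $k>0$ and $\iint_{|\bm r|=\rho}|u|^2\to0$ as $\rho\to\infty$, vanishes outside that ball. It applies to each component of $\bm U$.

Next we continue this vanishing inwards. By \eqref{eq:Max}, $\nabla\times\nabla\times\bm U=k^2\epsilon\bm U$ in $\R^3$, where $\epsilon=1+1/\lambda$ in $V$ and $\epsilon=1$ in $V'$. On any open set where $\nabla\times\nabla\times\bm U=c\,\bm U$ with a constant $c\neq0$, the field $\bm U$ is divergence-free. It therefore solves $(\nabla^2+c)\bm U=\bm 0$ and is analytic there.

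\emph{Case $\lambda\ne-1$.} Both values of $\epsilon$ are non-zero. Let $Z\neq\varnothing$ be the largest open set on which $\bm U$ vanishes. Each point of $\overline Z$ has a connected open neighbourhood $B$ such that $B\cap V$ and $B\cap V'$ are connected or empty. One of these two pieces meets $Z$, so $\bm U$ vanishes on that piece by analyticity. The value of $\epsilon$ on that piece is then immaterial, and $\bm U$ solves an equation with a single constant $c\ne0$ in all of $B$. So $\bm U$ is analytic in $B$ and vanishes there. Hence $Z$ is closed, $Z=\R^3$, and $\bm E=\bm 0$.

\emph{Case $\lambda=-1$, with $V'$ connected.} By analyticity $\bm U=\bm 0$ in $V'$, so $\bm U=-\bm E$ on $\R^3$. Now \eqref{eq:Max} gives $\bm q\times(\bm q\times\widetilde{\bm E})=\bm 0$, that is, $\bm E=\hat P\bm E$. So $\bm E=\nabla u$ with $u\in H^1_{\rm loc}(\R^3)$. The function $u$ is constant on $V'$, and we may take the constant to be $0$. For a smooth domain, a function in $H^1(\R^3)$ that vanishes outside $V$ belongs to $H^1_0(V)$ \cite[Proposition 9.18]{Bre}. As $\bm E$ is divergence-free in $V$, we conclude that $\|\bm E\|^2=\langle\bm E,\nabla u\rangle=0$.
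\end{proof}

\section{Reflection and optical resonance}\label{sec:3}

We now turn to the static operator $\hat A$. In \S\ref{sec:refl} we express it through an operator $\hat K$ that measures the imbalance of energy between $V$ and $V'$, and we estimate $\hat K$. The two theorems follow in \S\ref{sec:PC} and \S\ref{sec:HS}. Constants $C$ depend only on $V$, unless indicated otherwise.

\subsection{Energy imbalance of electrostatic fields}\label{sec:refl}

Let $s=1$ on $V$ and $s=-1$ on $V'$, so that multiplication by $s$ is $2\hat Q-\Id$. Define a closed subspace of $L^2(\R^3;\C^3)$ and an operator on it by
\[
\HH=\{\bm F\in\ran\hat P\mid\nabla\cdot\bm F=0\text{ in }\R^3\smallsetminus S\},\qquad \hat K\bm F=\hat P(s\bm F).
\]
By \eqref{eq:P} and Lemma~\ref{lm:split}(a), we have $\hat K\HH\subset\HH$, $\hat P\Phi\subset\HH$ and $\hat Q\HH\subset\Phi$. The operator $\hat K$ is bounded and self-adjoint on $\HH$, with
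\begin{equation}\label{eq:form}
\langle\bm F,\hat K\bm F\rangle=\langle\bm F,s\bm F\rangle=\iiint_V|\bm F|^2-\iiint_{V'}|\bm F|^2 .
\end{equation}
For $\bm F\in\HH$ we have $\hat P\bm F=\bm F$, and so
\begin{equation}\label{eq:inter}
(2\hat A-\Id)\hat Q\bm F=\hat Q\hat P(2\hat Q-\Id)\bm F=\hat Q\hat K\bm F .
\end{equation}
Starting from $\bm F=\hat P\bm E$ and iterating, we obtain $(2\hat A-\Id)^m\hat A=\hat Q\hat K^m\hat P$ on $\Phi$. Hilbert--Schmidt operators form an ideal, so Lemma~\ref{lm:split}(b) gives
\begin{equation}\label{eq:poly}
\G(\Id+2\G)^m=(-1)^{m+1}\hat Q\hat K^m\hat P+(\text{a Hilbert--Schmidt operator})\quad\text{on }\Phi,\qquad m=1,2.
\end{equation}

To estimate $\hat K$, let $\bm\nu$ be the outward unit normal on $S$. Choose $\delta>0$ so that $(\bm y,t)\mapsto\bm y+t\bm\nu(\bm y)$ is a diffeomorphism of $S\times(-2\delta,2\delta)$ onto $\{d<2\delta\}$, with $d=|t|$. Put $N=\{d<\delta\}$ and define the reflection
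\[
R(\bm y+t\bm\nu(\bm y))=\bm y-t\bm\nu(\bm y).
\]
It is a smooth involution of a neighbourhood of $\overline N$. It fixes $S$, preserves $d$, and reverses the sign of $s$. Write $\mathbf M$ for its Jacobian matrix and $J=|\det\mathbf M|$. Differentiating $R\circ R=\mathrm{id}$ gives $\mathbf M\circ R=\mathbf M^{-1}$. On $S$, the matrix $\mathbf M=\mathbf 1-2\bm\nu\bm\nu^{\mathsf T}$ is orthogonal, so the smooth matrix function $\mathbf M^{\mathsf T}-J\mathbf M^{-1}$ vanishes there. Hence
\begin{equation}\label{eq:M}
|\mathbf M^{\mathsf T}-J\mathbf M^{-1}|\le Cd\quad\text{in }N.
\end{equation}

\begin{lemma}[Reflection inequality]\label{lm:refl}
Every $\bm F\in\HH$ satisfies $|\langle\bm F,\hat K\bm F\rangle|\le C\|\bm F\|\,\|d\,\bm F\|_{L^2(N)}$.
\end{lemma}

\begin{proof}
Fix a smooth function $\theta\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,\infty)$. Put $\eta=\theta(d/\delta)$. Since $\nabla\eta$ vanishes near $S$, we have $|\nabla\eta|\le Cd$. For $u\in C_0^\infty(\R^3)$, set $\bm f=\nabla u$ and $u^\sharp=\eta\,(u\circ R)\in C_0^\infty(N)$. Then
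\begin{equation}\label{eq:grad}
\nabla u^\sharp=\eta\,\mathbf M^{\mathsf T}(\bm f\circ R)+(u\circ R)\nabla\eta .
\end{equation}
Sobolev's inequality $\|u\|_{L^6}\le C\|\bm f\|$ gives $\|u\circ R\|_{L^2(N)}\le C\|\bm f\|$. Consequently $\|\nabla u^\sharp\|\le C\|\bm f\|$.

First, we may replace $u$ by its reflection:
\begin{equation}\label{eq:replace}
\langle\bm F,s\nabla u\rangle=\langle\bm F,s\nabla u^\sharp\rangle\qquad(\bm F\in\HH).
\end{equation}
Indeed, $w=u-u^\sharp\in C_0^\infty(\R^3)$ vanishes on $S$, so $|w|/d$ is bounded. For $0<\varepsilon<\delta$, the functions $s\,[1-\theta(d/\varepsilon)]\,w$ belong to $C_0^\infty(\R^3\smallsetminus S)$, so their gradients are orthogonal to $\bm F$. These gradients are uniformly bounded and equal $s\nabla w$ where $d>\varepsilon$. They therefore converge to $s\nabla w$ in $L^2$ as $\varepsilon\to0$.

Second, the reflection produces a cancellation:
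\begin{equation}\label{eq:cancel}
|\RE\langle\nabla u,s\nabla u^\sharp\rangle|\le C\|\bm f\|\,\|d\,\bm f\|_{L^2(N)} .
\end{equation}
The last term of \eqref{eq:grad} obeys this bound by the Cauchy--Schwarz inequality, because $|\nabla\eta|\le Cd$. The other term contributes
\[
X=\iiint_N s\eta\,\bm f^*\cdot\mathbf M^{\mathsf T}(\bm f\circ R).
\]
Substitute $\bm r\mapsto R(\bm r)$, which preserves $\eta$ and reverses $s$, and then take complex conjugates. This gives
\[
X^*=-\iiint_N s\eta\,\bm f^*\cdot J\mathbf M^{-1}(\bm f\circ R),
\qquad\text{so}\qquad
2\RE X=\iiint_N s\eta\,\bm f^*\cdot(\mathbf M^{\mathsf T}-J\mathbf M^{-1})(\bm f\circ R).
\]
Now \eqref{eq:M} and the Cauchy--Schwarz inequality yield \eqref{eq:cancel}.

Finally, choose $u_m\in C_0^\infty(\R^3)$ with $\nabla u_m\to\bm F$ in $L^2$. By \eqref{eq:replace} and the boundedness of $\|\nabla u_m^\sharp\|$,
\[
\langle\bm F,s\bm F\rangle=\lim_{m\to\infty}\langle\bm F,s\nabla u_m^\sharp\rangle=\lim_{m\to\infty}\langle\nabla u_m,s\nabla u_m^\sharp\rangle .
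\]
The left side is real. Take real parts and apply \eqref{eq:cancel}.
\end{proof}

\begin{proposition}[Summability of the energy imbalance]\label{prop:K}
The operator $\hat K$ is compact. Its eigenvalues $\mu_j$, repeated according to multiplicity, satisfy $\sum_j|\mu_j|^p<+\infty$ for every $p>2$.
\end{proposition}

\begin{proof}
Let $(\bm F_j)$ be any orthonormal system in $\HH$. Off $S$, each $\bm F_j$ is free of curl and divergence, hence harmonic. Fix $\bm r\notin S$, and let $B$ be the open ball of centre $\bm r$ and radius $d(\bm r)$. By the mean value property,
\[
\bm e\cdot\bm F_j(\bm r)=\big\langle|B|^{-1}1_B\,\bm e,\bm F_j\big\rangle
\]
for each of the three coordinate vectors $\bm e$. Bessel's inequality therefore gives
\[
\sum_j|\bm F_j(\bm r)|^2\le\frac3{|B|}\le d(\bm r)^{-3}.
\]
Combine this with Lemma~\ref{lm:refl} and H\"older's inequality for the probability measures $|\bm F_j|^2\D^3\bm r$. For $p>2$ we get
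\begin{equation}\label{eq:sum}
\sum_j|\langle\bm F_j,\hat K\bm F_j\rangle|^p
\le C^p\sum_j\Big(\iiint_Nd^2|\bm F_j|^2\Big)^{p/2}
\le C^p\iiint_Nd^p\sum_j|\bm F_j|^2
\le C^p\iiint_Nd^{\,p-3}.
\end{equation}
In the coordinates $(\bm y,t)$, the last integral is at most $C\int_0^\delta t^{p-3}\D t<+\infty$.

Let $\tau>0$. The spectral subspaces of $\hat K$ for $(\tau,\infty)$ and $(-\infty,-\tau)$ are finite-dimensional, since an infinite orthonormal system in either would violate \eqref{eq:sum}. So $\hat K$ is compact. It remains to apply \eqref{eq:sum} to an orthonormal basis of eigenvectors.
\end{proof}

\subsection{The compact polynomial and the spectrum}\label{sec:PC}

\begin{proof}[Proof of Theorem~\ref{thm:PC}]
By \eqref{eq:poly} and Proposition~\ref{prop:K}, the operator $\hat T=\G(\Id+2\G)$ is compact. So is $f(\G)$ whenever $z(1+2z)$ divides $f(z)$.

\emph{The points $0$ and $-1/2$.} For each of these values of $\lambda$ we construct $\bm E_j\in\Phi$ such that
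\begin{equation}\label{eq:Weyl}
\bm E_j\to\bm 0\text{ weakly},\qquad\liminf_j\|\bm E_j\|>0,\qquad\|(\G-\lambda\Id)\bm E_j\|\to0 .
\end{equation}
For $\lambda=0$, take an infinite orthonormal sequence in $\nabla\times C_0^\infty(V;\C^3)$. Then $\hat P\bm E_j=\bm 0$, so $\G\bm E_j=\hat\gamma\bm E_j\to\bm 0$.

For $\lambda=-1/2$, we first note that $\HH$ is infinite-dimensional. Indeed, the fields $\hat Q\nabla h$, with $h$ a harmonic polynomial, form an infinite-dimensional subspace of $\Phi$. The map $\hat P\colon\Phi\to\HH$ is injective on this subspace, because $\langle\nabla u,\hat P\hat Q\nabla h\rangle=\|\hat Q\nabla h\|^2$ whenever $u\in C_0^\infty(\R^3)$ equals $h$ on $V$. Now take an infinite orthonormal sequence $(\bm F_j)$ in $\HH$ and put $\bm E_j=\hat Q\bm F_j$. Since $\hat K$ and $\hat\gamma$ are compact, \eqref{eq:form} and \eqref{eq:inter} give
\[
2\|\bm E_j\|^2=1+\langle\bm F_j,\hat K\bm F_j\rangle\to1,\qquad(\Id+2\G)\bm E_j=-\hat Q\hat K\bm F_j+2\hat\gamma\bm E_j\to\bm 0 .
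\]

By \eqref{eq:Weyl}, both points lie in the spectrum. They are not eigenvalues (Proposition~\ref{prop:eig}), and $\sigma_r^\Phi=\varnothing$ (Lemma~\ref{lm:split}). Hence both lie in $\sigma^\Phi_c$, and in particular $(\Id+2\G)^{-1}$ is unbounded. If $f(\G)$ is compact, then \eqref{eq:Weyl} gives $f(\lambda)\bm E_j=f(\G)\bm E_j+o(1)\to\bm 0$. Thus $f(0)=f(-1/2)=0$, which identifies the minimal polynomial.

\emph{All other points.} Let $\mu=\lambda(1+2\lambda)\ne0$. We have a factorization into commuting factors,
\[
\hat T-\mu\Id=(\G-\lambda\Id)\big(2\G+(1+2\lambda)\Id\big).
\]
By Riesz--Schauder theory, the left side has closed range of finite codimension, and the union of the kernels of its powers is finite-dimensional. The factorization passes both properties to $\G-\lambda\Id$. If $\lambda$ is not an eigenvalue, the range of $\G-\lambda\Id$ is also dense by Lemma~\ref{lm:split}(c), so $\lambda$ is in the resolvent set. Thus $\sigma^\Phi_c=\{0,-1/2\}$, and every eigenvalue has finite algebraic multiplicity.

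If $\lambda$ is an eigenvalue of $\G$, then $\mu$ is an eigenvalue of the compact operator $\hat T$. So for each $\tau>0$, only finitely many eigenvalues satisfy $|\lambda(1+2\lambda)|\ge\tau$. This proves countability and the assertion on accumulation points. The assertions on $\IM\lambda$ follow from Proposition~\ref{prop:eig}.
\end{proof}

\subsection{The Hilbert--Schmidt polynomial}\label{sec:HS}

\begin{proof}[Proof of Theorem~\ref{thm:HS}]
Proposition~\ref{prop:K} with $p=4$ says that $\hat K^2$ is Hilbert--Schmidt. By \eqref{eq:poly}, so is $f(\G)$ for $f(z)=z(1+2z)^2$.

The series converges by Schur's argument. The generalized eigenspaces of finitely many eigenvalues span a finite-dimensional invariant subspace. Choose an orthonormal basis $(\bm e_j)$ of it in which $\G$ is triangular. The diagonal entries $\lambda_j$ are these eigenvalues, repeated according to algebraic multiplicity, and
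\[
\sum_j|f(\lambda_j)|^2=\sum_j|\langle\bm e_j,f(\G)\bm e_j\rangle|^2\le\sum_j\|f(\G)\bm e_j\|^2\le\|f(\G)\|_{\rm HS}^2 .
\]
The bound does not depend on the eigenvalues chosen, and the points $0$ and $-1/2$ contribute nothing to the series.
\end{proof}

\begin{remark}
Proposition~\ref{prop:K} and \eqref{eq:poly} also place $\G(\Id+2\G)$ in the Schatten class $\mathfrak S_p$ for every $p>2$. This range cannot be enlarged. Let $V$ be the unit ball and $Y_n$ a spherical harmonic of degree $n\ge1$. The gradient of the function equal to $|\bm r|^nY_n$ in $V$ and to $|\bm r|^{-n-1}Y_n$ in $V'$ is an eigenvector of $\hat K$ with eigenvalue $-1/(2n+1)$. By \eqref{eq:inter}, $\hat A(\Id-2\hat A)$ then has the eigenvalue $n/(2n+1)^2$ with multiplicity at least $2n+1$. The squares of these eigenvalues are not summable, so $\G(\Id+2\G)$ is not Hilbert--Schmidt for the ball.\hfill$\square$
\end{remark}

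\end{document}
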